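# Three slots suffice: a short proof of the approximate capacity of the MISO broadcast channel with delayed CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vahid, Maddah-Ali and Avestimehr determined the capacity region of the two-user Rayleigh MISO broadcast channel with delayed channel state information at the transmitter (CSIT) to within 1.81 bits per user. We give a one-page proof with the smaller gap of 1.29 bits. It needs no quantization: a term-by-term bound on a 2×2 determinant shows that the original three-slot scheme of Maddah-Ali and Tse already suffices. In a separate supplement we prove their $K$-user bounds and reduce their gap of $2\log_2(K+2)$ bits to 1.81 bits for every $K$.

## 1. Model and main theorem

A transmitter with $M$ antennas sends independent uniform messages $W_1,\dots,W_K$ to $K$ receivers. In slot $t$, receiver $k$ observes
$$y_{k,t}=g_{k,t}x_t+z_{k,t},\qquad \mathbb E\|x_t\|^2\le P .$$
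The entries of the row vectors $g_{k,t}\in\mathbb C^M$ and the noises $z_{k,t}$ are i.i.d. $\mathcal{CN}(0,1)$. The input $x_t$ is a function of the messages and of the channel gains before slot $t$. As in [1, 2], the decoders know all the gains, which we denote collectively by $\Omega$.

Let $\mathcal C$ be the capacity region. It is convex by time sharing, and is closed under decreasing any rate. Rates are in nats unless bits are specified. Put
$$\rho=P/M,\qquad C=\mathbb E\ln(1+\rho\|g\|^2),\qquad g\sim\mathcal{CN}(0,I_M).$$

**Theorem 1.** *Let $M=K=2$, let $P>0$, and let*
$$\mathcal O=\{(R_1,R_2)\ge0:\ R_1+2R_2\le 2C,\ \ 2R_1+R_2\le 2C\}.$$
*Then $\mathcal C\subseteq\mathcal O$. For every $(R_1,R_2)\in\mathcal O$, the pair $\big((R_1-\tau)^+,(R_2-\tau)^+\big)$ lies in $\mathcal C$, where*
$$\tau=\tfrac13(1+\gamma+\ln3)\text{ nats}<1.29\text{ bits}$$
*and $\gamma=0.5772\ldots$ is Euler's constant.*

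In the notation of [1], $C=C_{2\times1}$ and $\mathcal O=\mathcal A\cap\mathcal B$. Theorem 1 therefore implies the main theorem of that paper [1, Theorem 1], which in bits reads
$$(\mathcal A\cap\mathcal B)\ominus(1.81,1.81)\subseteq\mathcal C\subseteq\mathcal A\cap\mathcal B .$$
The left side is the set of nonnegative pairs that remain in $\mathcal A\cap\mathcal B$ after 1.81 is added to both rates.

## 2. Previous work and what is new

Maddah-Ali and Tse [2] introduced the three-slot scheme and proved that it attains the optimal degrees of freedom. Its finite-SNR rate is written down by Adhikary et al. [3] and by He, Yang and Piantanida [4]. The latter also give a compression-based $K$-user scheme, prove that it has the optimal degrees of freedom, and evaluate it numerically at finite SNR.

The only proof of the constant-gap theorem that I know is the one in [1]. That paper argues that direct use of the three-slot scheme causes a significant rate loss, and it quantizes the retransmitted signal instead.

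The new observation is that the unquantized scheme satisfies the theorem with room to spare, by inequality (2) below. For the converse I use the statistical equivalence of channel outputs, an idea of Vaze and Varanasi [5]. The two proofs compare as follows.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Retransmission | Rate–distortion theory for varying variances, dithered lattices, interleaving over $n$ blocks, a multicast code | Send a sum divided by $\sqrt2$ |
| Fitting it into the available time | An appendix with an infinite series and a 45-term numerical sum | Not needed |
| Gap | Determinant estimates, a case split on $P$, numerical evaluation of expectations | One pointwise inequality and two classical integrals |
| Converse | El Gamal's theorem on feedback in degraded broadcast channels, then an entropy calculation | A direct entropy calculation |

Besides Fano's inequality and basic properties of entropy, we use only the point-to-point coding theorem.

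**Coding theorem** (see [6]). *Consider a memoryless channel $y=Gx+z$, where $(G,\Sigma)$ is i.i.d. over time and known to the decoder, and $z\sim\mathcal{CN}(0,\Sigma)$ given $(G,\Sigma)$. A random codebook with i.i.d. $\mathcal{CN}(0,\rho I_M)$ symbols has vanishing error probability at every rate below $\mathbb E\ln\det(I+\rho\,\Sigma^{-1}GG^*)$.*

Random codebooks are admissible in our model. The transmitter stays silent for one initial slot, and all parties use that slot's gains, which are continuous random variables, as a common seed. So it suffices to check error probability and power on average over the codebooks.

## 3. Proof of Theorem 1

### Achievability

Give the two users independent Gaussian codebooks. For each pair of code symbols $u_1,u_2\sim\mathcal{CN}(0,\rho I_2)$, use three slots:
$$x_1=u_1,\qquad x_2=u_2,\qquad x_3=\frac1{\sqrt2}\begin{pmatrix}g_{2,1}u_1+g_{1,2}u_2\\0\end{pmatrix}.$$
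Only past gains are used, and each slot has power $P$.

Let $a$ be the first entry of $g_{1,3}$. Receiver 1 forms
$$y_{1,1}=g_{1,1}u_1+z_{1,1},\qquad 
\frac{\sqrt2}{a}\,y_{1,3}-y_{1,2}=g_{2,1}u_1+\Big(\frac{\sqrt2}{a}\,z_{1,3}-z_{1,2}\Big).$$
This is a memoryless 2×2 channel with input $u_1$, and $u_2$ has cancelled. Given the gains, its noises are independent Gaussians with variances $1$ and $N=1+2/|a|^2$. Receiver 2 obtains a channel with the same law for $u_2$. By the coding theorem, both users achieve the rate
$$r=\tfrac13\,\mathbb E\ln\Delta,\qquad 
\Delta=\det\!\big(I_2+\rho\,\mathrm{diag}(1,1/N)\,GG^*\big),\tag{1}$$
where $G$ has rows $g_{1,1}$ and $g_{2,1}$.

Put $s_k=\rho\|g_{k,1}\|^2$ and
$$U=1-\frac{|g_{1,1}g_{2,1}^*|^2}{\|g_{1,1}\|^2\|g_{2,1}\|^2}.$$
Since $0\le U\le1\le N$, comparing term by term gives
$$\Delta=1+s_1+\frac{s_2}{N}+\frac{U s_1s_2}{N}\ \ge\ \frac UN\,(1+s_1)(1+s_2).\tag{2}$$

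By unitary invariance, $U$ has the law of $E_1/(E_1+E_2)$ for independent unit exponentials $E_1,E_2$. So $U$ is uniform on $[0,1]$, and $\mathbb E\ln U=-1$. The variable $|a|^2$ is also a unit exponential, so $\mathbb E\ln|a|^2=-\gamma$. Jensen's inequality gives
$$\mathbb E\ln N=\mathbb E\ln(2+|a|^2)+\gamma\le\ln3+\gamma .$$
Since $\mathbb E\ln(1+s_k)=C$, (1) and (2) yield $r\ge 2C/3-\tau$.

The vertices of $\mathcal O$ are $(0,0)$, $(C,0)$, $(0,C)$ and $(2C/3,2C/3)$. The first three are achieved by serving at most one user. We have just achieved the fourth to within $\tau$ in each coordinate. Time sharing then achieves every point of $\mathcal O$ to within $\tau$ in each coordinate.

### Converse

Consider codes of length $n$ with vanishing error probability, and write $Y_k=(y_{k,t})_{t\le n}$.

The input $x_t$ is independent of $g_{k,t}$. Let $q_1,\dots,q_M$ be the eigenvalues of $\mathbb E x_tx_t^*$, so that $\sum_i q_i\le P$. The Gaussian maximum-entropy bound and unitary invariance give
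$$h(y_{k,t}\mid g_{k,t})-\ln\pi e\le\mathbb E\ln\Big(1+\sum_i q_iE_i\Big)\le C,$$
where the $E_i$ are independent unit exponentials. The last step averages over permutations of the $q_i$ and uses concavity. Hence
$$h(Y_k\mid\Omega)\le nC+n\ln\pi e.\tag{3}$$

Let $V_t=(W_2,\Omega,y_1^{t-1},y_2^{t-1})$. Swap $(g_{1,t},z_{1,t})$ with $(g_{2,t},z_{2,t})$. This preserves the joint law of the messages, gains and noises. Because the CSIT is delayed, it changes neither $x_t$ nor any earlier output. So it exchanges $y_{1,t}$ with $y_{2,t}$ and merely permutes the coordinates of $V_t$. Therefore $h(y_{1,t}\mid V_t)=h(y_{2,t}\mid V_t)$, and
$$h(Y_1,Y_2\mid W_2,\Omega)=\sum_t h(y_{1,t},y_{2,t}\mid V_t)\le2\sum_t h(y_{2,t}\mid V_t)\le2h(Y_2\mid W_2,\Omega).\tag{4}$$

By Fano's inequality, followed by (4) and (3),
$$\begin{aligned}
n(R_1+2R_2)-o(n)&\le I(W_1;Y_1,Y_2\mid W_2,\Omega)+2I(W_2;Y_2\mid\Omega)\\
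&=\big[h(Y_1,Y_2\mid W_2,\Omega)-2h(Y_2\mid W_2,\Omega)\big]+2\big[h(Y_2\mid\Omega)-n\ln\pi e\big]\\
&\le2nC .
\end{aligned}$$
Exchanging the users gives the other inequality. ∎

*Remark.* The noise amplification in this scheme is severe, since $\mathbb EN=\infty$. It does little harm because (2) charges only $\mathbb E\ln N$.

## 4. Supplement: any number of users

The proof of the main theorem is complete, and nothing below is needed for it. This section treats the $K$-user results of [1], whose achievability proof is only sketched there. Here we do use compression.

Let $H_K=\sum_{j\le K}1/j$ and $[K]=\{1,\dots,K\}$. For independent channel vectors $g_i$, define
$$F(\theta_1,\dots,\theta_m)=\mathbb E\ln\det\Big(I_M+\rho\sum_i\theta_i\,g_i^*g_i\Big).$$
This function is symmetric, concave and strictly increasing, and $F(1)=C$. Write $\theta^{\times m}$ for $m$ copies of $\theta$.

The ergodic MIMO capacity $C_{M\times m}(\sigma_1^2,\dots,\sigma_m^2)$ with noise variances $\sigma_i^2$ equals $F(\sigma_1^{-2},\dots,\sigma_m^{-2})$. Indeed, isotropic inputs are optimal by unitary invariance and concavity, as in [6].

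**Theorem 2.** *Let $2\le K\le M$ and $P>0$. Let $\mathcal O_K$ be the set of $R\ge0$ with $\sum_i R_{\pi(i)}/i\le C$ for every permutation $\pi$.*

*(i) $\mathcal C\subseteq\mathcal O_K$. In particular, the symmetric capacity is at most $C/H_K$.*

*(ii) All users can simultaneously achieve*
$$r_K=\frac{F\big(1,(\tfrac1{K+1})^{\times(K-1)}\big)}{KH_K}\ \ge\ \frac{C_{M\times K}(1,5,\dots,j^2+j-1,\dots,K^2+K-1)}{KH_K}.$$

*(iii) Every point of $\mathcal O_K$ is achievable to within $1.25$ nats, which is less than $1.81$ bits, per user.*

For $M=K$, parts (i) and (ii) give [1, Theorem 2]. Part (iii) improves the gap $2\log_2(K+2)$ of [1, Corollary 2]. It answers the question in the conclusion of [1] of whether the gap can be independent of $K$.

The scheme is a variant of that in [4], run on the schedule of [2]. The new ingredients are the compression noise variance $(K+1)/j$ in phase $j$ and inequality (5).

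### 4.1 Proof of (i)

Put $\phi(i,r)=h(Y_{[i]}\mid W_{[r]},\Omega)/i$. Fano's inequality gives
$$nR_i/i\le\phi(i,i-1)-\phi(i,i)+o(n).$$

For $i<K$, let $V_t=(W_{[i]},\Omega,y_{[i+1]}^{t-1})$. By the swapping argument and the fact that conditioning reduces entropy, the increments $h(y_{r,t}\mid y_{[r-1],t},V_t)$ are nonincreasing in $r$. Hence
$$\tfrac1{i+1}\,h(y_{[i+1],t}\mid V_t)\le\tfrac1i\,h(y_{[i],t}\mid V_t).$$
Drop $y_{i+1}^{t-1}$ from the conditioning on the right and sum over $t$. This gives $\phi(i+1,i)\le\phi(i,i)$.

The Fano bounds now telescope to $\phi(1,0)-\phi(K,K)+o(n)$. Since $\phi(K,K)=n\ln\pi e$, this is at most $nC+o(n)$ by (3). The ordering of the users was arbitrary. ∎

### 4.2 One segment of transmission

The next lemma combines Wyner–Ziv and Berger–Tung binning (see [7]) with the likelihood encoder [8]. We ignore integer rounding.

**Lemma.** *Let $S$ be a nonempty proper subset of $[K]$, let $L=[K]\setminus S$ and $m=|L|$, and fix $\theta,\varepsilon>0$. Put*
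$$c=F(\theta^{\times m})/m,\qquad b=\theta P/(1+P).$$
*Send a message in $n$ slots with a Gaussian codebook of fixed rate below $F(1,\theta^{\times m})$. Afterwards the transmitter can compute labels $A_l$, $l\in L$, of $n(c+3\varepsilon)$ nats each, such that with probability tending to one:*

*(a) each receiver $l\in L$ can form a list of at most $e^{n(b+3\varepsilon)}$ labels that contains $A_l$;*

*(b) each receiver in $S$, if given all the labels, can decode the message.*

*Proof.* Let $v_l=\sqrt\theta\,g_lx+z_l'$, with fresh independent $\mathcal{CN}(0,1)$ noises $z_l'$. All densities and information quantities below are conditional on the gains. Put $\mu=I(x;v_l)$.

For each $l$, use the common seed to draw $J=e^{n(\mu+\varepsilon)}$ independent candidates from $p(v_l^n)$, each with an independent uniform label. The transmitter chooses a candidate with probability proportional to $\Lambda=p(v_l^n\mid x^n)/p(v_l^n)$. Its label is $A_l$.

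Compare this with an ideal experiment, in which the chosen index is uniform and the chosen candidate is drawn from $p(v_l^n\mid x^n)$. The other candidates are drawn as before. The density of the ideal law with respect to the real one is the average $\bar\Lambda$ of the $J$ ratios. Truncating the ratios at $e^{n(\mu+\varepsilon/2)}$ and bounding the variance gives
$$\mathbb E|\bar\Lambda-1|\le e^{-n\varepsilon/4}+2\Pr\big[\ln\Lambda>n(\mu+\varepsilon/2)\big],$$
where the probability is under $p(x^n,v_l^n)$. The right side tends to zero by the law of large numbers. Given $x^n$ and the gains, the constructions for different $l$ are independent of one another and of everything else. So we may work in the ideal experiment for all $l$ at once.

We use one standard test. For i.i.d. laws $p,q$ with per-letter divergence $D$, the test $\ln(p/q)\ge n(D-\varepsilon)$ passes with probability tending to one under $p$. Under $q$ it passes with probability at most $e^{-n(D-\varepsilon)}$, by Markov's inequality.

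(a) Receiver $l$ tests $p(v_l,y_l)$ against $p(v_l)p(y_l)$ on each candidate, and lists the labels of those that pass. With $s=\rho\|g_l\|^2$, Jensen's inequality gives
$$\mu-I(v_l;y_l)=I(x;v_l\mid y_l)=\mathbb E\ln\Big(1+\frac{\theta s}{1+s}\Big)\le\theta\,\mathbb E\frac{s}{1+s}\le b .$$
So on average at most $e^{n(b+2\varepsilon)}$ wrong candidates pass. Markov's inequality proves (a).

(b) Receiver $k\in S$ looks for a tuple of candidates that has the given labels and passes, for every nonempty $B\subseteq L$, the test of $p(v_L)$ against $p(v_{L\setminus B})\prod_{l\in B}p(v_l)$. The chosen tuple qualifies with probability tending to one.

By symmetry, the chain-rule increments of $h(v_L)$ are nonincreasing. So the divergence of test $B$ is
$$|B|\,h(v_l)-h(v_B\mid v_{L\setminus B})\ge|B|\big(h(v_l)-h(v_L)/m\big)=|B|(\mu-c).$$
The probability that some qualifying tuple is wrong exactly on $B$ is therefore at most
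$$J^{|B|}\,e^{-n|B|(c+3\varepsilon)}\,e^{-n(|B|(\mu-c)-\varepsilon)}\le e^{-n\varepsilon}.$$
Thus the receiver recovers $v_L^n$. The channel $x\mapsto(y_k,v_L)$ is memoryless with mutual information $F(1,\theta^{\times m})$, and the coding theorem applies. ∎

### 4.3 Proof of (ii)

**The scheme.** Phase $j=1,\dots,K$ has one segment of length $n_j=n/\big(j\binom Kj\big)$ for each set $S$ of $j$ users. The total length is $nH_K$. Segment $S$ carries a message $W_S$ using a fresh Gaussian codebook. The error probabilities, averaged over that codebook, do not depend on the law of $W_S$. Put
$$\theta_j=\frac j{K+1},\qquad \Phi_j=F\big(1,\theta_j^{\times(K-j)}\big).$$
For $j<K$, apply the lemma with $\theta=\theta_j$. Call its labels $A_{S,l}$ and its constants $c_j,b_j$.

Let $W_{\{k\}}=W_k$, at any rate below $\Phi_1$ per slot of its segment. For $|T|=j+1$, let $W_T$ be the image of the tuple $(A_{T\setminus l,\,l})_{l\in T}$ under an independent uniformly random hash function with output length
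$$n_j\big(jc_j+b_j+(3j+4)\varepsilon\big)\text{ nats}.$$

**Each hash fits in its segment.** Put $m=K-j$. Since $n_j/n_{j+1}=m/j$, the rate of $W_T$ is, up to $O(\varepsilon)$, the left side of
$$F(\theta_j^{\times m})+\frac m{K+1}\cdot\frac P{1+P}\ \le\ F(\theta_{j+1}^{\times m})\ <\ \Phi_{j+1}.\tag{5}$$
The strict inequality holds because $\theta_{j+1}<1$.

To prove the first inequality, let $\lambda$ be a uniformly chosen eigenvalue of $\rho GG^*$, where $G$ has rows $g_1,\dots,g_m$. Then $F(\theta^{\times m})=m\,\mathbb E\ln(1+\theta\lambda)$. Taking traces gives
$$\mathbb E\lambda=P,\qquad \mathbb E\lambda^2=\rho^2\big(M(M+1)+(m-1)M\big)=P^2(1+m/M).$$
For $\theta\le\theta_{j+1}$ we have
$$\theta\Big(1+\frac mM\Big)\le\frac{(K+1-m)(K+m)}{K(K+1)}=1-\frac{m(m-1)}{K(K+1)}\le1 .$$
So the Cauchy–Schwarz inequality gives
$$\frac{d}{d\theta}F(\theta^{\times m})=m\,\mathbb E\frac{\lambda}{1+\theta\lambda}\ge\frac{m(\mathbb E\lambda)^2}{\mathbb E\lambda+\theta\,\mathbb E\lambda^2}\ge\frac{mP}{1+P}.$$
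Integrating over $[\theta_j,\theta_{j+1}]$ proves (5). Hence, for small $\varepsilon$, every message of phase $j$ has rate below $\Phi_j$.

**Decoding.** Receiver $k$ works backwards. It decodes $W_{[K]}$ directly, since $\Phi_K=C$.

Suppose it knows $W_T$ for every $T\ni k$ of size $j+1$. By part (a) of the lemma, applied to segment $T\setminus k$, it has at most $e^{n_j(jc_j+b_j+(3j+3)\varepsilon)}$ possibilities for the tuple hashed into $W_T$. The hash identifies the right one except with probability at most $e^{-n_j\varepsilon}$. Taking $T=S\cup\{l\}$, the receiver now knows $A_{S,l}$ for every $S\ni k$ of size $j$ and every $l\notin S$. By part (b), it decodes each such $W_S$.

The number of segments is fixed, so the total error probability tends to zero. Each user's rate approaches $n_1\Phi_1/(nH_K)=r_K$.

**Comparison with [1].** We have
$$\sum_{j=2}^K\frac1{j^2+j-1}\le\sum_{j=2}^K\frac2{j(j+1)}=\frac{K-1}{K+1}.$$
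The inequality in (ii) follows from the symmetry, concavity and monotonicity of $F$. ∎

### 4.4 Proof of (iii)

We extend (2). Let $d_i$ be the squared distance of $g_i$ from the span of $g_1,\dots,g_{i-1}$, and let $0<w_i\le1$. Add the rank-one terms one at a time, using the matrix determinant lemma. At each step the previous matrix acts as the identity on the orthogonal complement of the earlier vectors, so
$$\det\Big(I_M+\rho\sum_{i\le K}w_ig_i^*g_i\Big)\ge\prod_{i\le K}(1+\rho w_id_i)\ge\prod_{i\le K}\frac{w_id_i}{\|g_i\|^2}\big(1+\rho\|g_i\|^2\big).$$

The variables $\|g_i\|^2$ and $d_i$ are Gamma with shapes $M$ and $M-i+1$. A Gamma variable of integer shape $r$ has mean logarithm $H_{r-1}-\gamma$. Therefore
$$\sum_{i\le K}\mathbb E\ln\frac{\|g_i\|^2}{d_i}=\sum_{r=1}^{K-1}\frac{K-r}{M-r}\le K-1 .$$
Taking $w=(1,\frac1{K+1},\dots,\frac1{K+1})$ gives
$$\frac C{H_K}-r_K\le\Big(1-\frac1K\Big)\frac{1+\ln(K+1)}{H_K}.\tag{6}$$

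The difference $H_K-\ln(K+1)$ increases with $K$ and exceeds $0.4$ at $K=2$. So the right side of (6) is at most $(1-1/K)(1+0.6/H_K)$. For $K\le5$ this is at most $0.8\cdot1.4=1.12$. For $K\ge6$ it is less than $1+0.6/2.45<1.25$.

Now take $R\in\mathcal O_K$, ordered so that $R_1\ge\dots\ge R_K$, and put $R_{K+1}=0$. Then
$$R=\sum_{j=1}^K\alpha_j\,\frac C{H_j}\,\mathbf 1_{[j]},\qquad \alpha_j=\frac{(R_j-R_{j+1})H_j}{C}\ge0,\qquad \sum_j\alpha_j=\frac1C\sum_j\frac{R_j}{j}\le1 .$$
For a fraction $\alpha_j$ of the time, serve users $1,\dots,j$ at rate $r_j$, where $r_1=C$. By (6) with $j$ in place of $K$, each user loses at most $1.25$ nats. ∎

For $K=2$, (6) gives a gap of $(1+\ln3)/3$ nats, which is less than 1.01 bits. This also establishes, for every $P$, the 1.1-bit gap that [1] reports from numerical evaluation.
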